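\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A non-local Burgers equation with optimal data]{Global solutions of a non-local Burgers equation: the optimal class of non-negative data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which initial data generate non-negative solutions of
\[
u_t-u|\n|u+|\n|(u^2)=0,\qquad x\in\R^d .
\]
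The necessary and sufficient condition is that the initial energy $u_0^2$, which may be a measure, integrates $(1+|x|)^{-d-1}$. Such data always generate a global solution. Every non-trivial non-negative solution is instantly positive and smooth, and is comparable, up to dimensional constants, to an explicit function of its datum. Global well-posedness in $H^m(\R^d)$ and $H^m(\T^d)$ follows for all non-negative data. An $L^3$ contraction gives uniqueness for uniformly positive bounded data whose local oscillation ratio is at most $12$, and for generic data in the optimal class of functions.
\end{abstract}

\subjclass[2020]{35R11, 35K65, 35B45, 35A02}
\maketitle

\section{Introduction}

The non-local Burgers equation
\begin{equation}\label{e:main}
u_t=u\La u-\La(u^2),\qquad \La=|\n|=(-\Delta)^{1/2},
\end{equation}
was studied by Imbert, Shvydkoy and Vigneron \cite{isv} as a scalar model which conserves energy, like the Euler equation, and yet is parabolic where $u>0$. On the torus they obtained global classical solutions from smooth positive data, and global weak solutions, smooth for $t>0$, from data bounded above and away from zero. The Schauder estimates needed for this were proved by Imbert, Jin and Shvydkoy \cite{ijs}. Tan and Vigneron \cite{tv} extended the theory to $u_t=[F(u),\La^s]u$, again for positive bounded periodic data.

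In these works the ellipticity constants are $\min u_0$ and $\max u_0$. This leaves out data that vanish somewhere, unbounded data, and all data of finite energy on $\R^d$, however smooth. The lack of lower barriers on the whole space is pointed out in the introduction of \cite{tv}. Uniqueness of the weak solutions is conjectured in \cite[Section 5.2]{isv}.

Let us recall the structure of the equation. Put $K(z)=c_d|z|^{-d-1}$ for the kernel of $\La$, and
\[
\Gamma(f,g)(x)=\int (f(y)-f(x))(g(y)-g(x))K(x-y)\,dy,\qquad \Gamma(f)=\Gamma(f,f),
\]
so that $\La(fg)=f\La g+g\La f-\Gamma(f,g)$. With $a=u(x)$ and $b=u(y)$, equation \eqref{e:main} takes the forms
\begin{equation}\label{e:forms}
u_t=\pv\int b(b-a)K(x-y)\,dy=\Gamma(u)-u\La u=\tfrac12\Gamma(u)-\tfrac12\La(u^2).
\end{equation}
It is invariant under the time reversal $u\mapsto-u(x,-t)$ and under the scalings
\begin{equation}\label{e:scale}
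u\mapsto \frac{\tau}{R}\,u(x_0+Rx,\,t_0+\tau t),\qquad R,\tau>0 .
\end{equation}
The integrand $b(b-a)$ decreases in $b$ when $b<a/2$, so a comparison principle is not available. It also vanishes at $b=0$, so a peak surrounded by vacuum feels no damping from it. These are the two difficulties we have to overcome.

Our purpose is to remove periodicity, boundedness and strict positivity from the theory. The results are summarized below and stated in full in Theorems \ref{t:main}, \ref{t:sob}, \ref{t:uniq} and \ref{t:long}.

\medskip
\noindent{\bf Global existence in the optimal class.} A non-negative measure $\mu$ is the initial value of $u^2$ for some non-negative solution if and only if $\int(1+|x|)^{-d-1}d\mu<\infty$. In that case there is a global solution.

\smallskip
\noindent{\bf Two-sided bounds and instant regularization.} Every non-negative solution $u\not\equiv0$ satisfies $C^{-1}U\le u\le CU$, where $C=C(d)$ and $U=U_\mu(x,t)$ is the positive root of
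\begin{equation}\label{e:U}
U=t\int\frac{d\mu(y)}{(tU+|x-y|)^{d+1}} .
\end{equation}
All derivatives obey scale-invariant bounds that do not involve the datum. For instance, $|\n u|\le C/t$ and $|u_t|\le Cu/t$. The main step is a local upper bound. At a suitable scale a peak first fills the vacuum around it, and the filled region then damps the peak.

\smallskip
\noindent{\bf Sobolev data.} For integers $m>d/2+1$, each non-negative datum in $H^m(\R^d)$ or $H^m(\T^d)$ has a unique global solution in that space. Outside the non-negative cone, the data with no local solution are dense.

\smallskip
\noindent{\bf Uniqueness from rough data.} We prove the uniqueness conjectured in \cite{isv} when $\sup u_0\le12\inf u_0$ on all balls of some fixed radius. This includes every continuous positive periodic datum. Uniqueness also holds for Baire generic data in the optimal class of functions. We do not settle the case of arbitrarily large jumps.

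\smallskip
\noindent{\bf Long-time asymptotics.} Solutions of finite energy on $\R^d$ decay exactly like $t^{-d/(d+2)}$. Periodic solutions converge to a constant at a rate determined by the energy alone.

\medskip
The model for the first two results is the theory of the porous medium equation due to Aronson and Caffarelli \cite{ac} and to B\'enilan, Crandall and Pierre \cite{bcp}. Weighted estimates and initial traces for the fractional porous medium equation were obtained by Bonforte and V\'azquez \cite{bv}, and our weight is the one that is optimal for $u_t+\La u=0$, see \cite{bsv}. All those equations have a comparison principle. If $\La$ is replaced by $-\Delta$ in \eqref{e:main}, then $u^2$ solves a porous medium equation of exponent $3/2$. For that equation the $L^3$ contraction of $u$ belongs to the family discovered by Chmaycem, Jazar and Monneau \cite{cjm}.

Section \ref{s:ex} treats existence and regularity, Section \ref{s:un} uniqueness, and Section \ref{s:lt} the asymptotics. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$, and $A\simeq B$ means $cB\le A\le CB$. Functions on $\T^d=\R^d/2\pi\mathbb Z^d$ are viewed as periodic functions on $\R^d$.

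\section{Global existence with non-negative initial data}\label{s:ex}

\subsection{The main theorem}
Let $X=L^2(\R^d,(1+|x|)^{-d-1}dx)$. For the integrals in \eqref{e:forms} to converge at infinity we need $u(t)\in X$. A \emph{solution} on a time interval $I$ is a function $u\in C(I;X)\cap C^1(\R^d\times I)$ such that $\n u$ is H\"older continuous in $x$, uniformly on compact subsets of $\R^d\times I$, and \eqref{e:forms} holds pointwise. A solution on $(0,T)$ has \emph{trace} $\mu$ if $u(t)^2dx\to\mu$ vaguely as $t\to0$. It has \emph{datum} $u_0$ if $u(t)\to u_0$ in $X$. The classical and weak solutions constructed in \cite{isv} are solutions with datum $u_0$ in this sense.

For a non-negative Radon measure $\mu$ set
\[
E_\mu(x,R)=\int\frac{d\mu(y)}{(R+|x-y|)^{d+1}},
\]
and write $E(x,R,t)$ when $\mu=u(t)^2dx$. This quantity is non-increasing in $R$, and
\begin{equation}\label{e:E}
E_\mu(x,R)\le (5R'/R)^{d+1}E_\mu(x',R')\qquad\text{if } R\le R',\ |x-x'|\le4R'.
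\end{equation}
The scaling \eqref{e:scale} turns $\tau^2E(x_0,R,\cdot)/R$ into $E(0,1,\cdot)$. Let $\mathcal M$ be the set of $\mu\neq0$ with $E_\mu(0,1)<\infty$. For $\mu\in\mathcal M$ the right-hand side of \eqref{e:U} is positive, continuous and decreasing in $U>0$, so $U_\mu$ is well defined.

\begin{theorem}[Optimal existence and universal bounds]\label{t:main}\
\begin{itemize}
\item[(a)] Every $\mu\in\mathcal M$ is the trace of a positive solution on $(0,\infty)$. Every non-negative $u_0\in X\setminus\{0\}$ is the datum of such a solution. If $\mu$ or $u_0$ is periodic, the solution can be taken periodic.
\item[(b)] Conversely, every non-negative solution $u\not\equiv0$ on $(0,T)$ has a trace $\mu\in\mathcal M$. It is $C^\infty$, and on $\R^d\times(0,T)$ it satisfies
\begin{gather}
cU_\mu\le u\le CU_\mu,\label{e:two}\\
|\p_t^j\n^ku|\le C(d,j,k)\,\frac{u}{t^{j}(tu)^{k}},\qquad j,k\ge0.\label{e:der}
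\end{gather}
\end{itemize}
\end{theorem}

For example, any non-negative solution whose trace is the Dirac mass is comparable to $t\,(t^{2/(d+2)}+|x|)^{-d-1}$. We prove (b) first and then deduce (a) by compactness.

\subsection{Energy flux and a lower barrier}

\begin{lemma}[Energy flux]\label{l:flux}
For any solution $u$ and any $\chi\in C_c^\infty(B_1)$,
\[
\Big|\frac{d}{dt}\int u^2\chi\Big(\frac{y-x_0}{R}\Big)dy\Big|\le C_\chi R^d\,E(x_0,R,t)\sup_{B_{2R}(x_0)}|u(t)| .
\]
\end{lemma}

\begin{proof}
Scale to $x_0=0$, $R=1$, and write $E=E(0,1,t)$, $M=\sup_{B_2}|u(t)|$. The derivative equals $2\int\chi\,(u^2\La u-u\La (u^2))$. Take $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$ and let $f=\zeta u$, $g=\zeta u^2$. The commutator $[\chi,\La]$ is bounded on $L^2$, as one sees on the Fourier side from $||\xi|-|\xi'||\le|\xi-\xi'|$. Hence
\[
\Big|\int\chi\,(g\La f-f\La g)\Big|=\Big|\int g\,[\chi,\La]f\Big|\le C_\chi\|f\|_2\|g\|_2\le C_\chi ME .
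\]
On $B_1$ we have $|\La(u-f)|\le CE^{1/2}$ and $|\La(u^2-g)|\le CE$. Since $\int_{B_1}u^2\le CME^{1/2}$, the remaining terms are also at most $C_\chi ME$.
\end{proof}

\begin{lemma}[Filling of vacuum]\label{l:low}
Let $u\ge0$ be a solution on $[0,\tau]$ with $E(x_0,R,t)\ge E_0>0$ for all $t$. Then
\[
u(\cdot,\tau)\ge c\min\{\tau E_0,\sqrt{RE_0}\}\quad\text{on }B_R(x_0).
\]
\end{lemma}

\begin{proof}
Scale to $x_0=0$, $R=\tau=1$. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and let $\Psi=\lambda t\eta-\e$ with $\lambda,\e>0$. If $u>\Psi$ fails, there is a first contact point $(x,t)$, with $x\in B_2$ and $t>0$. At that point
\[
0\le u\le\lambda,\qquad u_t\le\lambda,\qquad \La u\le\La\Psi\le C\lambda .
\]
Moreover $K(x-y)\ge c(1+|y|)^{-d-1}$ and $(b-a)^2\ge\frac12b^2-a^2$, so $\Gamma(u)\ge cE_0-C\lambda^2$. By \eqref{e:forms}, $\lambda\ge cE_0-C\lambda^2$. This is false when $\lambda$ is a small multiple of $\min\{E_0,\sqrt{E_0}\}$. Let $\e\to0$.
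\end{proof}

\subsection{A local upper bound}
To compare $u$ with a barrier $\Psi$ we use the identity
\begin{equation}\label{e:alg}
b(b-a)=\Psi(\Psi-a)+(b-\Psi)(b+\Psi-a).
\end{equation}
Its last term has a sign only if $b$ is not too small. In the next proof Lemma \ref{l:low} supplies the required lower bound.

\begin{lemma}\label{l:up}
Let $u\ge0$ be a solution on $[0,\tau]$ with $\tau^2E(x_0,R,t)\le R$ for all $t$. Then $u(x_0,\tau)\le CR/\tau$.
\end{lemma}

\begin{proof}
Scale to $x_0=0$, $R=\tau=1$. Let $\phi(x)=(1-|x|^2)^d$, and let $Q$ be the maximum of $t\phi u$ over $\overline B_1\times[0,1]$, attained at $(x_1,t_1)$. It suffices to bound $Q$, so we assume that $Q$ is large. Put
\[
M=u(x_1,t_1),\qquad\delta=\tfrac12(1-|x_1|),\qquad\Psi(y)=M\phi(x_1)/\phi(y).
\]
Then $t_1\delta^dM\ge cQ$. On $B_\delta(x_1)$ we have $u(y,t)\le(t_1/t)\Psi(y)$ and $|\n^k\Psi|\le CM\delta^{-k}$ for $k=0,1,2$. By \eqref{e:E},
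\begin{equation}\label{e:tail}
\int_{|y-x_1|>\delta}u(y,t)^2K(x_1-y)\,dy\le C\delta^{-d-1}.
\end{equation}

\medskip\noindent\emph{Step 1: The width of the peak.}
Fix $0\le\chi\in C_c^\infty(B_1)$ with integral $1$, and set
\[
A(r,t)=r^{-d}\int u(y,t)^2\chi\Big(\frac{y-x_1}{r}\Big)dy .
\]
We have $A(r,t_1)\to M^2$ as $r\to0$, and $A(r,t_1)\le Cr^{-d}$ for $r\le\delta$. Since $M\ge cQ\delta^{-d}$, there is $r\in(0,\delta)$ with $A(r,t_1)=M^2/4$. It satisfies $r\le CM^{-2/d}$, whence
\begin{equation}\label{e:small}
\frac r\delta\le CQ^{-2/d},\qquad\frac{r}{Mt_1}\le CQ^{-1},\qquad\frac{r}{M^2\delta^{d+1}}\le CQ^{-2}.
\end{equation}

\medskip\noindent\emph{Step 2: There is no vacuum at scale $r$.}
For $t\in[t_1/2,t_1]$ we have $u\le CM$ on $B_\delta(x_1)$. Together with \eqref{e:tail} and \eqref{e:small}, this gives $E(x_1,r,t)\le CM^2/r$. By Lemma \ref{l:flux}, $|\p_tA(r,t)|\le CM^3/r$. Hence $A(r,t)\ge M^2/8$ on an interval $[t_1-cr/M,t_1]\subset[t_1/2,t_1]$. On that interval $E(x_1,r,t)\ge cM^2/r$, and Lemma \ref{l:low} yields
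\[
u(\cdot,t_1)\ge c_1M\quad\text{on }B_r(x_1),\qquad c_1=c_1(d)>0.
\]

\medskip\noindent\emph{Step 3: The equation at the maximum point.}
Let $b=u(y,t_1)$ and $a=M$. On $B_r(x_1)$ we have $b\le\Psi$ and $|\Psi-M|\le CMr/\delta$, so $b+\Psi-M\ge c_1M/2$. By the Cauchy--Schwarz inequality, the average of $b$ against $r^{-d}\chi((y-x_1)/r)$ is at most $M/2$. Therefore $\int_{B_r(x_1)}(\Psi-b)K\ge cM/r$, and \eqref{e:alg} gives
\[
\pv\int_{B_r(x_1)}b(b-M)K\,dy\le C\frac{M^2r}{\delta^2}-c\,\frac{M^2}{r}.
\]
For $r<|y-x_1|<\delta$ we use $b(b-M)\le CM^2|y-x_1|/\delta$. Farther out we use $b(b-M)\le b^2$ and \eqref{e:tail}. Finally, $u_t(x_1,t_1)\ge-M/t_1$ by maximality. Multiplying \eqref{e:forms} by $r/M^2$, we obtain
\[
c\le\frac{r}{Mt_1}+C\frac{r^2}{\delta^2}+C\frac r\delta\log\frac\delta r+C\frac{r}{M^2\delta^{d+1}} .
\]
By \eqref{e:small}, this is impossible once $Q$ exceeds a dimensional constant.
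\end{proof}

\subsection{Local regularity}
The regularity theory of \cite{isv,ijs} uses global bounds on $u$ and $1/u$. We need a local version, in which no sign is assumed outside a ball. Write $Q_r=\overline B_r\times[-r,0]$.

\begin{lemma}\label{l:reg}
Let $\lambda\ge2$, and let $u$ be a solution on $[-1,0]$ with $\lambda^{-1}\le u\le\lambda$ on $Q_1$ and $E(0,1,t)\le\lambda$ for all $t$. Then $u$ is smooth in $x$ on $Q_{1/4}$, and $|\n^ku|\le C(d,\lambda,k)$ there.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\lambda$. The first two steps adapt a barrier argument of Silvestre \cite{s}.

\medskip\noindent\emph{Step 1: Reduction of oscillation.}
We claim that there is $\theta\in(0,1)$ with the following property. Suppose that $u(Q_1)\subset I=[\ell,\ell+\omega]\subset[\lambda^{-1},\lambda]$ with $\omega>0$, and that $D=\operatorname{dist}(u,I)$ satisfies
\begin{equation}\label{e:D}
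\int_{|y|>1}(D+D^2)\,|y|^{-d-1}dy\le\theta\omega,\qquad-1\le t\le0 .
\end{equation}
Then the oscillation of $u$ on $Q_{1/4}$ is at most $(1-\theta)\omega$.

Assume first that $u\le\ell+\omega/2$ on at least half of $B_1\times[-1,-\frac12]$. Fix $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/4}$. For small $\nu$ and large $N$, define
\begin{gather*}
g(t)=\omega^{-1}\int_{B_1}(\ell+\tfrac34\omega-u)_+\,dy,\qquad h'=\nu g-Nh,\quad h(-1)=0,\\
\Psi=\ell+\omega\,[\,1+N\theta(t+2)-h(t)\eta(x)\,].
\end{gather*}
Note that $0\le h\le\nu|B_1|$. Suppose that $u$ reaches $\Psi$ in $Q_1$, for the first time at $(x,t)$. Then $\eta(x)>0$, $t>-1$, and $u_t\ge\omega(N\theta-\nu g+Nh\eta)$ at this point.

We now bound $u_t$ from above, using \eqref{e:alg} on $B_1$. The function $\pv\int_{B_1}(\eta(y)-\eta(x))K\,dy$ is continuous on $\overline B_{1/2}$ and positive where $\eta=0$, so it is at least $c-C\eta(x)$. Thus, for small $\nu$,
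\[
\pv\int_{B_1}\Psi(\Psi-a)K\,dy\le-a\omega h\,(c-C\eta)+C\omega^2h^2\le C\omega h\eta .
\]
Also $b+\Psi-a\ge1/(2\lambda)$ and $\Psi-b\ge(\ell+\frac34\omega-b)_+$ on $B_1$, so the last term of \eqref{e:alg} contributes at most $-c\omega g$. For $|y|>1$, let $\bar b$ be the point of $I$ nearest to $b$. Then
\[
|b(b-a)-\bar b(\bar b-a)|\le C(D+D^2),\qquad\bar b(\bar b-a)\le\lambda\omega h\eta(x).
\]
Collecting terms, we find $N\theta-\nu g+Nh\eta\le C\theta-cg+Ch\eta$. This is false if $N>C$ and $\nu\le c$. Hence $u<\Psi$ on $Q_1$. For $t\ge-\frac12$ we have $h\ge h_0:=\nu e^{-N}|B_1|/16$, and the claim follows with $\theta=h_0/(2N+1)$.

In the other case take $g=\omega^{-1}\int_{B_1}(u-\ell-\frac14\omega)_+$ and $\Psi=\ell-\omega[N\theta(t+2)-h\eta]$. The factor $b+\Psi-a$ is still at least $1/(2\lambda)$, and the same estimates with the opposite signs give $u>\Psi$.

\medskip\noindent\emph{Step 2: H\"older continuity.}
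Fix $z_0\in Q_{1/2}$, small $r_0,\alpha>0$, and $r_j=4^{-j}r_0$. We construct nested intervals $I_j$ of length $\omega_j=4^{-j\alpha}\omega_0$ with $u(z_0+Q_{r_j})\subset I_j$, starting from $I_0=[\lambda^{-1},\lambda]$. Given $I_0,\dots,I_j$, consider the solution $u(z_0+r_j\,\cdot)$ and $I=I_j$. For $1<|y|<1/(2r_j)$ we have $D\le\min\{\lambda,\omega_j((4|y|)^\alpha-1)\}$. The remaining $y$ contribute at most $Cr_j\le Cr_0\omega_j$ to \eqref{e:D}. So \eqref{e:D} holds if $\alpha$ and $r_0$ are small. If also $4^{-\alpha}\ge1-\theta$, Step 1 provides $I_{j+1}$. Thus $u$ is bounded in $C^\alpha(Q_{1/2})$.

\medskip\noindent\emph{Step 3: Derivatives.}
Here $\|\cdot\|_{s}$ is the norm of $L^\infty_tC^s_x$. We use the following Schauder estimate. Let $s>0$ be a non-integer, $\bar u\ge\lambda^{-1}$, and $\|\bar u\|_s<\infty$. If $V_t+\bar u\La V=F$ on a time interval of length at most $1$, with zero initial value and $\|V\|_{1+\sigma}<\infty$ for some $\sigma>0$, then
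\begin{equation}\label{e:sch}
\|V\|_{1+s}\le C(d,s,\lambda,\|\bar u\|_s)\,\|F\|_s .
\end{equation}
For $s<1$ this is contained in the main existence and uniqueness theorem of \cite{mp}. Larger $s$ follow by taking difference quotients in $x$. We also use
\begin{equation}\label{e:bil}
\|\Gamma(f,g)\|_{\sigma/2}\le C_\sigma\|f\|_\sigma\|g\|_1,\qquad0<\sigma<1 .
\end{equation}
This holds because the product of the increments of $f$ and $g$ with step $z$ has $C^{\sigma/2}$ norm at most $C\|f\|_\sigma\|g\|_1\min\{1,|z|^{1+\sigma/2}\}$.

Let $\frac14\le r<r'\le\frac12$ and $\delta=(r'-r)/3$. Take a cutoff $\eta(x,t)$ equal to $1$ on $Q_r$ and to $0$ when $|x|\ge r+\delta$ or $t\le-r-\delta$. Take a cutoff $\zeta\in C_c^\infty(B_{r'})$ equal to $1$ on $B_{r+2\delta}$. Put $V=\eta u$ and $f=\zeta u$. For any $\bar u$ equal to $u$ on the support of $\eta$, we have on $[-r',0]$
\[
V_t+\bar u\La V=\eta_tu+\eta\,\Gamma(f)+\bar u\,\big(f\La\eta-\Gamma(f,\eta)\big)+\eta\,\big(u\La(u-f)-\La(u^2-f^2)\big).
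\]
On the support of $\eta$, the functions $\La(u-f)$ and $\La(u^2-f^2)$ are smooth in $x$, with derivatives of order $k$ bounded by $C_k\delta^{-d-1-k}$.

First let $\bar u$ be $u$ composed with the projection onto $\overline B_{1/2}$, and put $L(r)=\sup_{Q_r}|\n u|<\infty$. Step 2, \eqref{e:sch} and \eqref{e:bil} give $\|V\|_{1+\alpha/2}\le C\delta^{-n}(1+L(r'))$ for some $n=n(d)$. Since $|V|\le\lambda$, interpolation and Young's inequality give $L(r)\le\frac12L(r')+C(r'-r)^{-n'}$ with a fixed $n'$. The usual iteration over increasing radii yields $L(\frac13)\le C$. So $u$ is bounded in $L^\infty_tC_x^{1+\alpha/2}$ on $Q_r$ for each $r<\frac13$.

Next suppose that $u$ is bounded in $L^\infty_tC_x^{k+\sigma}$ on $Q_{r'}$, with $k\ge1$ and $0<\sigma<1$, and take $\bar u=\zeta u+1-\zeta$. By the Leibniz rule and \eqref{e:bil}, the right-hand side above is bounded in $\|\cdot\|_{k+\sigma/2}$. Then \eqref{e:sch} bounds $\|V\|_{k+1+\sigma/2}$. Induction along radii decreasing to $\frac14$ completes the proof.
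\end{proof}

\subsection{Initial traces and two-sided bounds}
Lemmas \ref{l:low} and \ref{l:up} require control of $E$ on a whole time interval. The next lemma obtains it from a single time, both forwards and backwards.

\begin{lemma}[Energy is frozen at large scales]\label{l:frozen}
There is $C_0=C_0(d)\ge1$ such that the following holds with $\e_0=1/(2C_0)$. Let $u\ge0$ be a solution on $[t_1,t_2]$, where $t_2-t_1\le\tau$. Suppose that $\tau^2E(x_0,R,t_*)\le\e_0R$ for one $t_*\in[t_1,t_2]$. Then for all $t,t'\in[t_1,t_2]$ and $\varphi\in C_c^\infty(B_R(x_0))$,
\begin{gather}
E(x_0,R,t)\le C_0E(x_0,R,t'),\label{e:frozen}\\
\Big|\int(u(t)^2-u(t_1)^2)\varphi\,dx\Big|\le C(\varphi,R,\tau)\,(t-t_1)^{2/(d+2)}.\label{e:mod}
\end{gather}
\end{lemma}

\begin{proof}
Scale to $x_0=0$, $R=\tau=1$, and write $E(t)=E(0,1,t)$ and $\gamma=1/(d+2)$. Let $J=[s,s']$ be the connected component of $\{E\le1\}$ that contains $t_*$. For $t=s+\sigma\in J$ with $\sigma>0$, and for $r\ge1$, put $\ell=\sigma^{2\gamma}r^{1-\gamma}\le r$. By \eqref{e:E}, if $|x|\le2r$ then
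\[
\sigma^2E(x,\ell,\cdot)\le\sigma^2(5r/\ell)^{d+1}=5^{d+1}\ell\quad\text{on }J .
\]
Lemma \ref{l:up} on $[s,t]$, with radius $5^{d+1}\ell$, gives
\begin{equation}\label{e:growth}
\sup_{B_{2r}}u(t)\le C\sigma^{2\gamma-1}r^{1-\gamma}.
\end{equation}
Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Then
\[
\widetilde E(t):=\int_1^\infty r^{-d-2}\int u(y,t)^2\chi(y/r)\,dy\,dr\simeq E(t).
\]
By Lemma \ref{l:flux} and \eqref{e:growth}, $\widetilde E$ is absolutely continuous on $J$, and
\[
|\widetilde E'(t)|\le C\sigma^{2\gamma-1}E(t)\int_1^\infty r^{-1-\gamma}dr\le C\sigma^{2\gamma-1}\widetilde E(t).
\]
Gr\"onwall's lemma gives \eqref{e:frozen} on $J$ with a dimensional constant $C_0$. Hence $E\le\frac12$ on $J$, and $J=[t_1,t_2]$ by continuity. Now \eqref{e:mod} follows from Lemma \ref{l:flux} and \eqref{e:growth} with $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
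\emph{Step 1: The trace.}
Fix $t_*\in(0,T)$. For all large $R$ we have $t_*^2E(0,R,t_*)\le\e_0R$, so Lemma \ref{l:frozen} applies on every $[t_1,t_*]$ with $\tau=t_*$. By \eqref{e:mod}, $u(t)^2dx$ has a vague limit $\mu$ as $t\to0$. By \eqref{e:frozen},
\[
\sup_{0<t\le t_*}\int_{|y|>R}\frac{u(y,t)^2}{|y|^{d+1}}\,dy\le CE(0,R,t_*)\longrightarrow0\qquad(R\to\infty).
\]
Consequently $E(x,R,t)\to E_\mu(x,R)<\infty$ for all $x$ and $R$. Applying Lemma \ref{l:frozen} again, this time with $t_*=t_1\to0$, we find for $t<T$ that
\begin{equation}\label{e:star}
t^2E_\mu(x,R)<\e_0R\quad\Longrightarrow\quad C_0^{-1}E_\mu(x,R)\le E(x,R,s)\le C_0E_\mu(x,R),\quad0<s\le t .
\end{equation}
In particular $\mu\ne0$, because $u\not\equiv0$.

\medskip\noindent\emph{Step 2: Size and space derivatives.}
Fix $(x,t)$ and let $\rho=tU_\mu(x,t)$, so that $t^2E_\mu(x,\rho)=\rho$. Put $R=2\rho/\e_0$. By \eqref{e:E} and \eqref{e:star},
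\begin{equation}\label{e:ER}
t^2E(x',R,s)\simeq R\qquad\text{for }|x'-x|\le R,\ 0<s\le t .
\end{equation}
For $s\in[t/2,t]$, apply Lemma \ref{l:low} with radius $R$ and Lemma \ref{l:up} with radius $CR$ on $[s-t/4,s]$. This gives
\begin{equation}\label{e:cyl}
u\simeq R/t\simeq U_\mu(x,t)\quad\text{on }B_R(x)\times[t/2,t],
\end{equation}
which contains \eqref{e:two}. After scaling, Lemma \ref{l:reg} applies with $\lambda=\lambda(d)$ and gives \eqref{e:der} for $j=0$.

\medskip\noindent\emph{Step 3: Time derivatives.}
By \eqref{e:ER} and the Cauchy--Schwarz inequality, $\int_{|y-x|>R/2}u^iK\,dy\le Cu(x,t)^i/R$ for $i=1,2$. Suppose that $|\n^kf|\le C_ku^i(tu)^{-k}$ on $\R^d$ for all $k\ge0$. Cutting $f$ off at scale $R$ around $x$ and using \eqref{e:cyl}, we get $|\n^k\La f|\le C_k'u^i(tu)^{-k-1}$. Now \eqref{e:der} follows by induction on $j$ from
\[
\p_t^{j+1}u=\sum_{l=0}^j\binom jl\p_t^lu\,\La\p_t^{j-l}u-\La\p_t^j(u^2).
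\]
Differentiation under the integral is justified at each stage by the bounds already proved, since $u(\cdot,s)\simeq u(\cdot,t)$ for $s\in[t/2,t]$.
\end{proof}

\subsection{Construction of solutions}
We write $\mu_n\to\mu$ in $\mathcal M$ if the finite measures $(1+|x|)^{-d-1}\mu_n$ converge to $(1+|x|)^{-d-1}\mu$ against bounded continuous functions.

\begin{lemma}[Compactness]\label{l:comp}
Let $u_n\ge0$ be solutions on $(0,\infty)$ with traces $\mu_n\to\mu$ in $\mathcal M$. Then a subsequence converges in $C^\infty_{\rm loc}(\R^d\times(0,\infty))$ to a positive solution $u$ with trace $\mu$. If the $u_n$ have data $u_{0,n}\to u_0$ in $X$, then $u$ has datum $u_0$.
\end{lemma}

\begin{proof}
The functions $U_{\mu_n}$ are locally bounded above and away from zero, uniformly in $n$. So \eqref{e:two} and \eqref{e:der} give a convergent subsequence. Fix $T$. For large $R$, \eqref{e:star} yields
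\[
\limsup_{n\to\infty}\ \sup_{t\le T}\int_{|y|>R}\frac{u_n(y,t)^2}{|y|^{d+1}}\,dy\le CE_\mu(0,R),
\]
and the right-hand side tends to $0$ as $R\to\infty$. Thus $u_n\to u$ in $C([\e,T];X)$ for every $\e>0$, and $u$ is a solution. Estimate \eqref{e:mod}, with $t_1\to0$, is uniform in $n$. Hence $u$ has trace $\mu$.

To recover the datum we use the one-sided argument of \cite[Section 2.4]{isv}. Let $0\le\varphi\in C_c^\infty$. We have $\p_tu_n\ge-\frac12\La(u_n^2)$ and $|\La\varphi|\le C_\varphi(1+|x|)^{-d-1}$, and the $u_n(t)$ are uniformly bounded in $X$ for $t\le1$. Integrating and passing to the limit gives $\int u(t)\varphi\ge\int u_0\varphi-O(t)$. By density, $\liminf_{t\to0}\langle u(t),u_0\rangle_X\ge\|u_0\|_X^2$. Since $\|u(t)\|_X^2=E(0,1,t)\to\|u_0\|_X^2$, we conclude that $u(t)\to u_0$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
By \cite[Theorem 2.5]{isv} and scaling, every smooth positive function that is $L$-periodic in each variable is the datum of a global smooth positive periodic solution. Such functions $u_{0,n}$ can be chosen with $u_{0,n}^2dx\to\mu$ in $\mathcal M$, or with $u_{0,n}\to u_0$ in $X$. Indeed, approximate first by a non-negative function in $C_c^\infty$, then periodize it with a very large period and add a small constant. If $\mu$ or $u_0$ is periodic, approximate on the torus instead. Now apply Lemma \ref{l:comp}.
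\end{proof}

\subsection{Global well-posedness in Sobolev spaces}

\begin{theorem}\label{t:sob}
Let $\Omega=\R^d$ or $\T^d$, let $m>d/2+1$ be an integer, and let $u_0\in H^m(\Omega)$.
\begin{itemize}
\item[(a)] If $u_0\ge0$, then \eqref{e:main} has a unique solution in $C([0,\infty);H^m)\cap C^1([0,\infty);H^{m-1})$ with $u(0)=u_0$.
\item[(b)] If there is a solution of this regularity on some $[0,T)$, then $u_0$ is $C^\infty$ on $\{u_0<0\}$. Hence the data with no local solution are dense in the complement of the non-negative cone of $H^m$.
\end{itemize}
\end{theorem}

\begin{proof}
For two solutions $u_1,u_2$ with $u_2\ge0$, the difference $v=u_1-u_2$ solves
\[
v_t=v\La u_2+u_2\La v-2\La(u_2v)+\big(v\La v-\La(v^2)\big).
\]
The last bracket is orthogonal to $v$, and $2v\La v=\La(v^2)+\Gamma(v)$. Therefore
\begin{equation}\label{e:ws}
\frac{d}{dt}\|v\|_2^2=\int v^2\La u_2-\int u_2\,\Gamma(v)\le C\|u_2\|_{H^m}\|v\|_2^2 .
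\end{equation}
This gives uniqueness once a non-negative solution is found.

For pointwise positive $u_0$, Theorems 2.1 and 2.2 of \cite{isv} provide, on either domain, a positive local solution in the stated class, which continues past $T$ whenever $\int_0^T\|\n u\|_\infty dt<\infty$. By \eqref{e:der}, $\|\n u(t)\|_\infty\le C/t$, so this solution is global. The proof of \cite[Theorem 2.1]{isv} also gives
\[
\|u(t)\|_{H^m}\le\frac{\|u_0\|_{H^m}}{1-C_mt\|u_0\|_{H^m}}
\]
while the denominator is positive, with $C_m$ depending only on $d$ and $m$.

If $0\le u_0\not\equiv0$, apply this to $u_0+\e g$ with $0<g\in H^m$. By \eqref{e:ws} and interpolation, the solutions converge as $\e\to0$ in $C([0,T_0];H^s)$, for some $T_0>0$ and all $s<m$. The limit $u$ is a non-negative solution. It is weakly continuous in $H^m$ and obeys the last bound, so it is strongly continuous at $t=0$. For each $t_0\in(0,T_0)$, the function $u(t_0)\in H^m$ is positive by \eqref{e:two}. By \eqref{e:ws}, $u$ agrees after $t_0$ with the global solution starting from $u(t_0)$. Continuity of $u_t$ in $H^{m-1}$ follows from the equation. This proves (a).

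If $u_0(x_0)<0$, the solution $-u(x,-t)$ is positive in a backward cylinder around $(x_0,0)$. By Lemma \ref{l:reg}, $u_0$ is smooth near $x_0$. An arbitrarily small perturbation in $H^m$ destroys this smoothness, which proves (b).
\end{proof}

\section{Uniqueness from rough data}\label{s:un}

For rough data we only know that $|\La u|\le C/t$, and \eqref{e:ws} does not close. We measure the difference of two solutions in $L^3$ instead.

\begin{theorem}[Uniqueness]\label{t:uniq}\
\begin{itemize}
\item[(a)] Let $u_0>0$ with $u_0,1/u_0\in L^\infty(\R^d)$. Suppose that for some $r>0$
\[
\esssup_Bu_0\le12\essinf_Bu_0\qquad\text{for every ball $B$ of radius $r$}.
\]
Then exactly one non-negative solution on $(0,\infty)$ has datum $u_0$.
\item[(b)] If two positive bounded periodic data each satisfy $\esssup u_0\le12\essinf u_0$ on $\T^d$, then the $L^3(\T^d)$ distance between their solutions is non-increasing in time.
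\item[(c)] The data with exactly one non-negative solution form a dense $G_\delta$ subset of $\{u_0\in X:u_0\ge0,\ u_0\not\equiv0\}$. The same holds with $L^2(\T^d)$ in place of $X$.
\end{itemize}
\end{theorem}

Let $u_1,u_2$ be solutions, $u=\frac12(u_1+u_2)$ and $v=u_1-u_2$. Denote by $a,b$ the values of $u$ at $x,y$, and by $p,q$ those of $v$. Since the equation is quadratic,
\begin{equation}\label{e:v}
\tfrac13\p_t|v|^3(x)=\pv\int S(x,y)K(x-y)\,dy,\qquad S(x,y)=|p|p\,[(2b-a)q-bp].
\end{equation}

\begin{lemma}[A cubic inequality]\label{l:cubic}
There is $\kappa>12$ such that $S(x,y)+S(y,x)\le0$ whenever $a,b>0$ and $\kappa^{-1}\le b/a\le\kappa$.
\end{lemma}

\begin{proof}
The sum equals $-bP(p,q)-aP(q,p)$, where $P(p,q)=|p|^3-2|p|pq+p|q|q$. If $pq\ge0$, then $P(p,q)=|p|(p-q)^2\ge0$, and likewise $P(q,p)\ge0$. If $pq<0$, by symmetry and homogeneity we may assume $|q|=1$ and $|p|=z\le1$. Then
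\[
P(q,p)=1+2z-z^2>0,\qquad P(p,q)=z^3+2z^2-z .
\]
As $a\ge b/\kappa$, it suffices to have $P(q,p)+\kappa P(p,q)\ge0$. For $\kappa=12$ this expression is
\[
1-10z+23z^2+12z^3=12z\big(z-\tfrac15\big)^2+\big(1-10.48\,z+27.8\,z^2\big).
\]
It is strictly positive on $[0,1]$, because $10.48^2<4\cdot27.8$. It stays positive for slightly larger $\kappa$.
\end{proof}

\begin{lemma}[A local maximum principle]\label{l:max}
Let $u\ge0$ be a solution on $(0,\infty)$ with datum $u_0$, where $u_0,1/u_0\in L^\infty$. Then $u$ and $1/u$ are bounded, and for $t\le1$,
\[
\essinf_{B_r(x_0)}u_0^2-Ct^{1/5}\le u(\cdot,t)^2\le\esssup_{B_r(x_0)}u_0^2+Ct^{1/5}\quad\text{on }B_{r/2}(x_0),
\]
where $C$ depends only on $d$, $r$ and the bounds on $u_0$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{e:two}. As in \cite{isv}, $w=u^2$ solves $w_t=\pv\int k\,\delta w\,K\,dy$, where $\delta w=w(y)-w(x)$ and $k=2ab/(a+b)$ is symmetric, positive and bounded. Take a smooth $\psi$ with $0\le\psi\le1$, equal to $0$ on $B_{r/2}(x_0)$ and to $1$ outside $B_r(x_0)$. Set
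\[
\Psi=\esssup_{B_r(x_0)}u_0^2+\psi\sup w,\qquad f=(w-\Psi)_+,\qquad n=4d .
\]
Then $f$ vanishes outside $B_r(x_0)$, and $\|f(t)\|_n\to0$ as $t\to0$. Write $\delta(f^{n-1})=\Theta\,\delta f$ with $0\le\Theta\le n(f(x)^{n-2}+f(y)^{n-2})$. We have
\[
\delta w\,\delta(f^{n-1})\ge\Theta\,(\delta f+\delta\Psi)\,\delta f\ge-\tfrac14\Theta\,(\delta\Psi)^2 .
\]
Testing the equation with $f^{n-1}$ therefore gives
\[
\frac{d}{dt}\|f\|_n^n\le C\int f^{n-2}\,\Gamma(\Psi)\le C\|f\|_n^{n-2},
\]
so $\|f(t)\|_n^2\le Ct$. By \eqref{e:der}, $f(t)$ has Lipschitz constant at most $C/t$. Hence $\|f\|_\infty^{n+d}t^d\le C\|f\|_n^n\le Ct^{2d}$, which is the upper bound. For the lower bound use $f=(\essinf_{B_r(x_0)}u_0^2-\psi\sup w-w)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniq}]
(a) Here constants may depend on $u_0$ and $r$. Let $u_1,u_2$ have datum $u_0$, and let $r_0=\min\{r/2,1\}$. By Lemma \ref{l:max}, there is $\tau\in(0,1]$ such that $\kappa^{-1}\le b/a\le\kappa$ whenever $|x-y|<r_0$ and $t\le\tau$. Put
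\[
\varphi=(1+|x|^2)^{-(d+1)/2},\qquad Y(t)=\int\varphi\,|v|^3dx .
\]
Since $v$ is bounded and tends to $0$ in $X$, we have $Y(0+)=0$. Integrate \eqref{e:v} against $\varphi$. The region $|x-y|\ge r_0$ contributes at most $CY$, because $|S|\le C(|p|^3+|q|^3)$ and $(K\mathbf 1_{|z|\ge r_0})*\varphi\le C\varphi$. For $|x-y|<r_0$ write
\[
\varphi(x)=\tfrac12(\varphi(x)+\varphi(y))+\tfrac12\n\varphi(x)\cdot(x-y)+O(\varphi(x)|x-y|^2).
\]
The first term gives a non-positive contribution by Lemma \ref{l:cubic}, and the third gives at most $CY$. The second gives
\[
\frac12\int|v|v\,\n\varphi\cdot\big(2\mathcal R(uv)-u\mathcal Rv-v\mathcal Ru\big)dx,\qquad\mathcal Rf(x)=\pv\int_{|z|<r_0}zK(z)f(x-z)\,dz .
\]
The truncated Riesz transform $\mathcal R$ is bounded on $L^3$. Its kernel has compact support, so it is also bounded on $L^3(\varphi\,dx)$. Since $u$ is bounded and $|\n u|\le C/t$, we have $|\mathcal Ru|\le C(1+|\log t|)$. As $|\n\varphi|\le C\varphi$, we arrive at
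\[
Y'\le C(1+|\log t|)\,Y .
\]
Thus $v=0$ on $(0,\tau]$. For $t\ge\tau$, the bound $|\n u|\le C/\tau$ gives the condition on $b/a$ with a smaller fixed $r_0$. The same estimate then shows that $v=0$ for all time.

(b) By (a) and Lemma \ref{l:comp}, each solution is a limit of periodic solutions with mollified data. These obey the maximum and minimum principles \cite[Section 2.1]{isv}. Hence $1/12\le b/a\le12$ for all $x,y,t$. Integrate \eqref{e:v} over $\T^d$, symmetrize, and apply Lemma \ref{l:cubic}.

(c) Fix a bounded metric for locally uniform convergence on $\R^d\times(0,\infty)$. Let $\Delta(u_0)$ be the diameter of the set of non-negative solutions with datum $u_0$. By Lemma \ref{l:comp}, $\Delta$ is upper semicontinuous, so $\{\Delta=0\}$ is a $G_\delta$ set. By (a), it contains all bounded uniformly continuous functions with positive infimum. In either setting these are dense.
\end{proof}

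\begin{remark}
Taking $z=1/5$ shows that Lemma \ref{l:cubic} fails for $\kappa=12.2$, so this argument does not reach arbitrary jumps. Uniqueness for every uniformly positive bounded datum, and for every $\mu\in\mathcal M$, remains open. By \eqref{e:two}, two non-negative solutions with the same trace differ at most by a dimensional factor.
\end{remark}

\section{Long-time behavior}\label{s:lt}

The rate of convergence in \cite[Section 3]{isv} is proportional to $\min u_0$. The following bounds involve only the energy.

\begin{theorem}\label{t:long}
Let $u\not\equiv0$ be a non-negative solution on $(0,\infty)$ with trace $\mu$.
\begin{itemize}
\item[(a)] If $\mathcal E=\mu(\R^d)<\infty$, then $\|u(t)\|_2^2=\mathcal E$ and $\|u(t)\|_\infty\le C\mathcal E^{1/(d+2)}t^{-d/(d+2)}$ for all $t>0$. For large $t$ the reverse inequality holds with $c$ in place of $C$.
\item[(b)] If $u$ is periodic, let $u_\infty=|\T^d|^{-1/2}\|u(t)\|_{L^2(\T^d)}$, which is independent of $t$, and let $s=u_\infty t$. Then
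\[
c\min\{s,1\}\le\frac{u}{u_\infty}\le C\max\{s^{-d/(d+2)},1\},\qquad\frac1{|\T^d|}\int_{\T^d}(u-u_\infty)^2dx\le4u_\infty^2e^{-2s}.
\]
Moreover, $\|u(t)-u_\infty\|_{C^k}\le C(d,k,\theta)\,u_\infty e^{-\theta s}$ for $s\ge1$, $k\ge0$ and $\theta<1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) With $\rho=tU_\mu$, equation \eqref{e:U} reads
\[
t^dU_\mu^{d+2}=\int\Big(\frac{\rho}{\rho+|x-y|}\Big)^{d+1}d\mu(y).
\]
The right-hand side is at most $\mathcal E$. For fixed $x$ it tends to $\mathcal E$ as $t\to\infty$, because $\rho\to\infty$. Both bounds follow from \eqref{e:two}. Take $\chi\in C_c^\infty(B_1)$ radially non-increasing with $\chi(0)=1$. By Lemma \ref{l:flux} and \eqref{e:star}, on bounded time intervals and for large $R$,
\[
\Big|\frac{d}{dt}\int u^2\chi(y/R)\,dy\Big|\le C(d,\mathcal E)\,R^{-1}t^{-d/(d+2)} .
\]
Integrating from $0$ and letting $R\to\infty$ gives conservation of energy.

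(b) We have $E_\mu(x,R)\simeq u_\infty^2/R$ for $R\ge1$, and $cu_\infty^2\le E_\mu(x,R)\le Cu_\infty^2R^{-d-1}$ for $R\le1$. Inserting this in \eqref{e:U} and using \eqref{e:two} gives the pointwise bounds. By Plancherel's theorem, the mean $\bar m(t)>0$ of $u$ satisfies
\[
\bar m'=\frac1{|\T^d|}\int_{\T^d}u\La u\,dx\ge u_\infty^2-\bar m^2 .
\]
Hence $\bar m\ge u_\infty\tanh s$. The mean of $(u-u_\infty)^2$ equals $2u_\infty(u_\infty-\bar m)\le4u_\infty^2e^{-2s}$. For $s\ge1$, \eqref{e:der} gives $|\n^ku|\le C_ku_\infty$ for all $k$, and the last assertion follows by interpolation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} D. G. Aronson and L. A. Caffarelli, \emph{The initial trace of a solution of the porous medium equation}, Trans. Amer. Math. Soc. 280 (1983), 351--366.

\bibitem{bcp} Ph. B\'enilan, M. G. Crandall and M. Pierre, \emph{Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values}, Indiana Univ. Math. J. 33 (1984), 51--87.

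\bibitem{bsv} M. Bonforte, Y. Sire and J. L. V\'azquez, \emph{Optimal existence and uniqueness theory for the fractional heat equation}, Nonlinear Anal. 153 (2017), 142--168.

\bibitem{bv} M. Bonforte and J. L. V\'azquez, \emph{Quantitative local and global a priori estimates for fractional nonlinear diffusion equations}, Adv. Math. 250 (2014), 242--284.

\bibitem{cjm} G. Chmaycem, M. Jazar and R. Monneau, \emph{A new contraction family for porous medium and fast diffusion equations}, Arch. Ration. Mech. Anal. 221 (2016); arXiv:1406.6588.

\bibitem{ijs} C. Imbert, T. Jin and R. Shvydkoy, \emph{Schauder estimates for an integro-differential equation with applications to a nonlocal Burgers equation}, Ann. Fac. Sci. Toulouse Math. (6) 27 (2018); arXiv:1604.07377.

\bibitem{isv} C. Imbert, R. Shvydkoy and F. Vigneron, \emph{Global well-posedness of a non-local Burgers equation: the periodic case}, Ann. Fac. Sci. Toulouse Math. (6) 25 (2016), 723--758. Numbering refers to arXiv:1506.02240.

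\bibitem{mp} R. Mikulevicius and H. Pragarauskas, \emph{On the Cauchy problem for integro-differential operators in H\"older classes and the uniqueness of the martingale problem}, Potential Anal. 40 (2014), 539--563; arXiv:1103.3492.

\bibitem{s} L. Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011), 2020--2039.

\bibitem{tv} J. Tan and F. Vigneron, \emph{Global well-posedness and long-time asymptotics of a general nonlinear non-local Burgers equation}, arXiv:2112.03545.

\end{thebibliography}

\end{document}
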